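# Sub-harmonic Injection Locking in Unmodified Metronomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric metronome has no first-order phase response to an injection at twice its frequency, and it has been concluded that its escapement must be modified for 2:1 locking. We prove that in the metronome model no modification is needed. Two symmetric metronomes on a rolling board lock stably at every rational frequency ratio $p:q$, for all swing amplitudes below $180^\circ$. With weak coupling $\mu$ and weak friction $\varepsilon$, the locking range has exact order $\mu/\varepsilon$ if $p$ and $q$ are both odd, and $\mu^2/\varepsilon$ otherwise. For sinusoidal injection at any even multiple $N$ of the frequency, we give the range explicitly and show that there are exactly $2N$ stable phases. At 2:1 this means four phases, where the modified metronome has two. We also determine when the modification matters, and extend the locking theorem to finite friction. All results are analytical.

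## I. Introduction

A self-sustaining oscillator that receives a weak periodic signal can give up its own frequency and follow the signal. Metronomes falling into step on a rolling board are the standard demonstration of this injection locking [3]. In sub-harmonic injection locking (SHIL), the signal runs at a multiple of the oscillator's frequency. The oscillator can then settle into one of several phases, which makes it usable as a memory element [4].

Wang [1] observed that stock metronomes tuned to 1 Hz and 2 Hz do not lock. He explained this with the perturbation projection vector (PPV), whose even harmonics vanish because a metronome is odd symmetric. He concluded that 2:1 locking requires a modification, made the escapement asymmetric, and obtained SHIL experimentally. A follow-up used two SHIL phases to store one bit [2].

The PPV describes only the first order in the injection, so it does not decide whether symmetric metronomes lock. The analyses of coupled metronomes that we know, such as [3], [5]–[7], treat equal or nearly equal frequencies. For other oscillators, symmetry is known to suppress resonant terms [8], [9]. For a frequency divider, [8] derives parity-dependent upper bounds on the locking ranges. For a shaken pendulum, [10] recovers the missing resonances by breaking the symmetry. General higher-order methods are available [11]–[13], but one must still prove that the higher-order term is nonzero in the system at hand.

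In this paper, we give that proof for metronomes, with no exceptional ratios, amplitudes or inertias. The main results are the following.

- Two unmodified metronomes on a rolling board lock at every rational ratio, and we obtain the asymptotic locking range (Theorem 1).
- Under sinusoidal injection at an even multiple $N$, the range is given by a series of positive terms, and there are exactly $2N$ stable phases (Theorem 2).
- Modifying the escapement changes the range by only $O(\mu)$, which is negligible when $\varepsilon\ll\mu$ (Proposition 2).
- Locking continues to finite friction, apart from isolated values, and attracts almost every nearby initial state (Theorem 3).

Section II states the model. Section III derives a second-order phase macromodel. It uses the classical Lyapunov–Schmidt method [14] and, as in [8], [13], solves for a parameter as a function of the phase. Section IV shows that the macromodel is never degenerate by estimating its high Fourier coefficients, a strategy that goes back to Poincaré [15].

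## II. Modelling Metronomes

### A. Equations of motion

Metronome $i$ has angle $\theta_i$, moment of inertia $J_i$ and first moment of mass $b_i>0$. Put $\nu_i^2=gb_i/J_i$ and $y_i=\sin\theta_i$. We use the model of [1] on the frictionless board of [3]:

$$J_i\ddot\theta_i+b_i(g\sin\theta_i+\ddot X\cos\theta_i)=\varepsilon F_i(\theta_i,\dot\theta_i),\qquad \ddot X=-\mu\,(b_1\ddot y_1+b_2\ddot y_2). \tag{1}$$

Here $X$ is the position of the board, $\mu$ is the reciprocal of the total mass, and $\varepsilon F_i$ is the torque of friction and escapement.

### B. The free swing

Let $(\phi,I)$ be the angle–action variables of a free pendulum, and let $A\in(0,\pi)$ be its amplitude. Let $K,E$ be the complete elliptic integrals of modulus $\sin(A/2)$, and let $\tilde K$ be the value of $K$ at modulus $\cos(A/2)$. Define

$$\omega=\frac{\pi\nu}{2K},\qquad x=\frac{\pi\tilde K}{2K},\qquad \gamma=\frac EK-\cos^2\frac A2>0 .$$

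The frequency is $\omega$. The Fourier series of the Jacobi functions [16, §22.11] give

$$\theta=4\sum_{n>0\text{ odd}}\frac{\operatorname{sech}nx}{n}\sin n\phi,\qquad \cos\theta=\frac{2E}{K}-1+\frac{8\omega^2}{\nu^2}\sum_{n\ge1}\frac{n\cos2n\phi}{\sinh 2nx}. \tag{2}$$

Since $\sin\theta=-\ddot\theta/\nu^2$, we also have

$$\dot y=\frac{2\omega^3}{\nu^2}\sum_{n\text{ odd}}n^2\operatorname{sech}(nx)\,e^{in\phi}. \tag{3}$$

Sums over odd indices include both signs unless stated otherwise. The derivatives with respect to $I$ follow from [16, §19.4] and Legendre's relation:

$$\omega'=-\frac{\omega^2\gamma}{J\nu^2\sin^2A}<0,\qquad x'=-\frac{\omega^3}{J\nu^4\sin^2A}<0. \tag{4}$$

### C. Assumptions

Fix coprime positive integers $p,q$. Let $P_i(I)=\frac1{2\pi}\oint F_i\,d\theta$, integrated over the free swing of action $I$.

- **(A1) Symmetry.** $F_i$ is smooth and $F_i(-\theta,-\dot\theta)=-F_i(\theta,\dot\theta)$.
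- **(A2) Stable swing.** $P_i(I_i^*)=0$ and $\lambda_i=-P_i'(I_i^*)>0$, at an amplitude $A_i\in(0,\pi)$.
- **(A3) Tuning.** The metronomes depend smoothly on a tuning parameter, which we can take to be $\sigma=p\,\omega_1(I_1^*)-q\,\omega_2(I_2^*)$, near $\sigma=0$.

The torque in [1] consists of smoothed dry friction $f_0$ and two pushes $g_0$ over windows of width $\Delta\theta$. It satisfies (A1) when the metronome is unmodified. In the limit of sharp switching, with both windows inside the swing,

$$P=\frac{g_0\Delta\theta-2f_0A}{\pi},\qquad \lambda=\frac{2f_0\,\omega}{\pi gb\sin A}. \tag{5}$$

Thus (A2) holds for sufficiently sharp smoothing.

A *locked state* is a periodic solution whose actions stay in a small fixed neighbourhood of $I^*$, and along which $(\phi_1,\phi_2)$ advances by $2\pi(q,p)$ per period. It is *stable* if its nontrivial Floquet multipliers lie inside the unit circle. Each locked state offers metronome 1 a choice of $p$ phases relative to metronome 2. The experiment of [1] has $(p,q)=(2,1)$.

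We set $r=1$ if $p$ and $q$ are both odd, and $r=2$ otherwise. We also write

$$\rho=\frac{\mu^r}{\varepsilon},\qquad \Lambda=\frac{p^2|\omega_1'|}{\lambda_1}+\frac{q^2|\omega_2'|}{\lambda_2}.$$

Constants are evaluated at $\sigma=0$ and $I=I^*$, where $(\omega_1,\omega_2)=w_0(q,p)$ for some $w_0>0$.

## III. Second-order Phase Macromodels of Metronomes

### A. Reduction

The conservative part of (1) has the Lagrangian

$$\sum_i\left(\tfrac12J_i\dot\theta_i^2+gb_i\cos\theta_i-\tfrac12\mu b_i^2\dot y_i^2\right)-\kappa\, b_1b_2\,\dot y_1\dot y_2$$

with $\kappa=\mu$. For now we treat the mutual coupling $\kappa$ as an independent parameter.

We pass to canonical momenta, and then to the variables $(\phi,I)$ of Section II-B. At $\mu=0$, inverting the mass matrix gives $H=H_0(I)+\kappa h+\kappa^2\hat h+O(\kappa^3)$, where

$$h=b_1b_2\,\dot y_1\dot y_2,\qquad \hat h=b_1^2b_2^2\left(\frac{\dot y_1^2\cos^2\theta_2}{2J_2}+\frac{\dot y_2^2\cos^2\theta_1}{2J_1}\right). \tag{6}$$

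In (6), $\dot y_i$ denotes the function (3). The full vector field is $V=(\omega(I),0)+O(\delta)$, where $\delta=\varepsilon+\mu+|\kappa|$.

We look for a locked state in the form

$$\phi=(q,p)\tau+\bar\phi+u(\tau),\qquad I=\bar I+v(\tau),\qquad \tau=wt,$$

where $u,v$ are $2\pi$-periodic with mean zero. Let $\langle\cdot\rangle$ denote the mean. The equations of motion split into

$$w\frac{d}{d\tau}(u,v)=V-\langle V\rangle,\qquad G:=\langle V\rangle-w\,(q,p,0,0)=0. \tag{7}$$

At $\delta=0$, the first equation is solved by $u=v=0$. Its linearization $(u,v)\mapsto(wu_\tau-\omega'v,\;wv_\tau)$ is invertible from zero-mean $C^1$ functions to zero-mean $C^0$ functions. Hence it has a unique small solution $(u,v)=O(\delta)$, smooth in all parameters.

Every locked state arises in this way, because its period is near $2\pi/w_0$ and $\dot I=O(\delta)$. It remains to solve the four equations $G=(G^\phi,G^I)=0$.

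Uniqueness gives $G$ three properties.

1. By time translation, $G$ depends on $\bar\phi$ only through $\psi=p\bar\phi_1-q\bar\phi_2$.
2. At $\kappa=0$ the metronomes can be shifted in time separately, so $G$ does not depend on $\psi$.
3. By (A1), each map $(\phi_i,\kappa)\mapsto(\phi_i+\pi,-\kappa)$ is a symmetry. Thus $G(\psi+p\pi,-\kappa)=G(\psi,\kappa)=G(\psi+q\pi,-\kappa)$.

If $r=2$, property 3 makes $G$ even in $\kappa$ and $\pi$-periodic in $\psi$. For either value of $r$ we therefore have the exact decomposition

$$G=G_0+\kappa^rG_1(\psi), \tag{8}$$

where $G_1$ is smooth and $G_0$ is independent of $\psi$ and $\kappa$.

### B. The locking potential

When $\varepsilon=0$, the first equation in (7) says that $(u,v)$ is a critical point of $\langle H-v\cdot\dot u\rangle$. If $\mathcal H$ is the critical value, then $G^I=-\partial\mathcal H/\partial\bar\phi$. At $\kappa=0$ the value $\mathcal H$ is independent of $\bar\phi$, so $G_0^I$ vanishes at $\varepsilon=0$. Averaging the torque then gives

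$$G_0^I=\varepsilon\big(P(\bar I)+O(\varepsilon+\mu)\big),\qquad G_0^\phi=\omega(\bar I)-w(q,p)+O(\varepsilon+\mu). \tag{9}$$

Let $U(\psi)$ be the coefficient of $\kappa^r$ in $\mathcal H$ at the point $\varepsilon=\mu=\sigma=0$, $\bar I=I^*$, $w=w_0$. At that point, with $\kappa=0$,

$$G_1^I=(-pU',\,qU'). \tag{10}$$

For $r=1$, we have $U=\langle h\rangle$.

For $r=2$, we have $\langle h\rangle=0$. Write $(u,v)=\kappa(u^1,v^1)+O(\kappa^2)$, so that $\dot v^1=-h_\phi$. The second-order terms containing $u^1$ are $\langle h_\phi\cdot u^1-v^1\cdot\dot u^1\rangle$, and they cancel on integration by parts. This leaves

$$U=\Big\langle \hat h+\tfrac12\sum_i\omega_i'(v_i^1)^2+h_I\cdot v^1\Big\rangle .$$

In both cases $U$ is real analytic. If $h=\sum h_ke^{ik\cdot\phi}$, then $v^1=-\sum k\,h_ke^{ik\cdot\phi}/(k\cdot\omega)$. For $r=2$, write $U=\sum_lU_le^{2il\psi}$ and $\tilde k=2l(p,-q)-k$. Symmetrizing in $k$ and $\tilde k$ gives

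$$U_l=\hat h_{2l(p,-q)}+\sum_k h_kh_{\tilde k}\left[\frac{\sum_i|\omega_i'|k_i\tilde k_i}{2(k\cdot\omega)^2}-\frac{k\cdot\partial_I\log h_{\tilde k}-\tilde k\cdot\partial_I\log h_k}{2\,k\cdot\omega}\right]. \tag{11}$$

Only $k$ with both components odd occur. Hence $k\cdot\omega$ is an odd multiple of $w_0$, and there are no small divisors.

### C. The locking equation

Now set $\kappa=\mu$, write $\mu^r=\varepsilon\rho$ in (8), and divide $G^I$ by $\varepsilon$. The resulting equations are smooth in $(\varepsilon,\mu,\rho)$, regarded as independent parameters. At the origin they read $P(\bar I)=0$ and $\omega(\bar I)=w(q,p)$.

By (A2) and (A3), their Jacobian in $(\bar I,w,\sigma)$ is invertible. They therefore determine $\sigma$ as a smooth function of $(\psi,\varepsilon,\mu,\rho)$, which is independent of $\psi$ when $\rho=0$.

At $\varepsilon=\mu=0$ and to first order in $\rho$, equations (9) and (10) give

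$$\bar I_1-I_1^*=-\rho\,pU'/\lambda_1,\qquad \bar I_2-I_2^*=\rho\,qU'/\lambda_2 .$$

The condition $p\omega_1(\bar I_1)=q\omega_2(\bar I_2)$ then becomes $\sigma=-\rho\Lambda U'$. This proves the following macromodel, except for the stability statement, which is proved in Appendix A.

**Proposition 1.** *For small $\varepsilon,\rho>0$ and $\sigma$ in a fixed neighbourhood of $0$, the locked states correspond one-to-one to the solutions $\psi\in\mathbb R/2\pi\mathbb Z$ of*

$$\sigma=\sigma_c(\varepsilon,\mu)+\rho\,S(\psi). \tag{12}$$

*Here $\sigma_c=O(\varepsilon+\mu)$, and $S\to-\Lambda U'$ in $C^1$ as $\varepsilon,\rho\to0$. If $\psi\to\psi_0$ in this limit, the state is eventually stable when $U''(\psi_0)<0$ and unstable when $U''(\psi_0)>0$.*

No lower bound on $\mu$ is imposed. The proposition thus covers arbitrarily weak coupling at a fixed small friction, which is the regime of the PPV.

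## IV. Locking Results

### A. Two metronomes on a rolling board

Equation (12) gives a locking range of order $\rho$ provided that $U$ is not constant.

**Lemma 1.** *$U$ is non-constant for all $p,q$ and all admissible $J_i,b_i,A_i$.*

*Proof.* By (3) and (6), for odd $n,m$,

$$h_{(n,-m)}=D\,n^2m^2\operatorname{sech}(nx_1)\operatorname{sech}(mx_2)>0,\qquad D=\frac{4b_1b_2\,\omega_1^3\omega_2^3}{\nu_1^2\nu_2^2}.$$

If $r=1$, then $U=\sum_{l\text{ odd}}h_{(lp,-lq)}e^{il\psi}$, which is not constant.

Let $r=2$. We show that $U_l>0$ for all large $l$. The constants below do not depend on $l$. Put

$$\tilde n=2lp-n,\qquad \tilde m=2lq-m,\qquad j=nq-mp,\qquad Q_l=e^{-2l(px_1+qx_2)},$$

$$\alpha_n=n^2\tilde n^2\operatorname{sech}(nx_1)\operatorname{sech}(\tilde nx_1)\,e^{2lpx_1},$$

$$B_1=3(n-\tilde n)\frac{\omega_1'}{\omega_1}+n\tilde n\,x_1'\,(\tanh nx_1-\tanh\tilde nx_1).$$

Define $\beta_m$ and $B_2$ in the same way for metronome 2. Then (11) reads

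$$U_l=\hat h_{2l(p,-q)}+D^2Q_l\sum_{n,m\text{ odd}}\alpha_n\beta_m\left[\frac{|\omega_1'|n\tilde n+|\omega_2'|m\tilde m}{2w_0^2j^2}-\frac{B_1-B_2}{2w_0j}\right]. \tag{13}$$

Let $d$ be the distance from $n$ to $[0,2lp]$. Call $n$ *inner* if $d=0$ and *outer* otherwise, and do the same for $m$ and $[0,2lq]$. Since $|n|+|\tilde n|=2lp+2d$,

$$n^2\tilde n^2e^{-2x_1d}\le\alpha_n\le4n^2\tilde n^2e^{-2x_1d}.$$

Consequently

$$\sum\alpha_n=O(l^5),\quad \sum\alpha_n|n\tilde n|=O(l^7),\quad \sum_{\rm outer}\alpha_n=O(l^2),\quad \sum_{\rm outer}\alpha_n|n\tilde n|=O(l^3),$$

and likewise for $\beta_m$. We now estimate four contributions to (13).

*The $\hat h$ term.* Convolving the series for $\dot y_i$ and for $\sin\theta_i$ shows that the relevant coefficients of $\dot y_i^2$ and $\cos^2\theta_i$ carry polynomial factors $O(l^5)$ and $O(l^3)$. So this term is $O(l^8Q_l)$.

*Pairs with an outer index.* Since $|j|\ge1$, the bracket is $O(|n\tilde n|+|m\tilde m|)$. These pairs contribute $O(l^3l^5+l^2l^7)=O(l^9)$ to the sum.

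*The second fraction, for inner pairs.* Here $|\tanh nx_1-\tanh\tilde nx_1|\le2e^{-2x_1\min(n,\tilde n)}$. Hence $B_1=O(l)$, and similarly $B_2=O(l)$. Also $\alpha_n\beta_m=O(l^8)$. For each of the $O(l)$ values of $m$, we have $\sum_n1/|j|=O(\log l)$. The contribution is $O(l^{10}\log l)$.

*The first fraction, for inner pairs.* All these terms are positive, so we may keep only those with $j=1$. Take any integer solution of $nq-mp=1$. Exactly one of $p,q$ is even, so one of $n,m$ is automatically odd. Adding $(p,q)$ changes the parity of the other. Thus odd solutions exist, and they form a progression with step $(2p,2q)$.

At least $l/2-1$ of them satisfy $lp/2\le n\le3lp/2$. For each of these, $n,\tilde n,m,\tilde m$ are all at least a constant times $l$, so the term is at least a constant times $l^{10}$. The contribution is therefore at least $c\,l^{11}$ with $c>0$.

The last contribution dominates the other three, so $U_l>0$ for large $l$. ∎

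The dominant term is positive because both pendulums slow down as their swings grow. Their contributions cannot cancel.

**Theorem 1.** *Assume (A1)–(A3), with any coprime $p,q$. As $\varepsilon\to0$ and $\mu^r/\varepsilon\to0$, the tunings that admit a locked state form an interval of length*

$$W=\big(c+o(1)\big)\frac{\mu^r}{\varepsilon},\qquad c=\Lambda\,(\max U'-\min U')>0 .$$

*Let $s$ be any interior point of the range of $-\Lambda U'$ other than its finitely many critical values. At $\sigma=\sigma_c+\rho s$, for small $\varepsilon$ and $\rho$, there are at least $r$ stable locked states. Hence metronome 1 has at least $rp$ stable phases.*

*Proof.* The interval is the range of the right side of (12), and $c>0$ by Lemma 1. Since $U$ is analytic and non-constant, $U'$ has finitely many critical values. The function $-\Lambda U'$ has period $2\pi/r$, so it crosses the level $s$ upward at least $r$ times. These crossings are simple, so they persist in (12). They have $U''<0$, so they are stable. ∎

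For the experiment of [1], the constant becomes elementary at small swings. Appendix B proves the following.

**Corollary 1.** *Let $(p,q)=(2,1)$. As $A_1,A_2\to0$,*

$$c\sim8\Lambda\,b_1^2b_2^2\,\nu_1^2\,A_1^4A_2^2\left(\frac{19}{384J_1}+\frac{27}{5120J_2}\right).$$

*For sufficiently small swings, the slow metronome has exactly four stable phases in Theorem 1.*

### B. Sinusoidal injection

Next we prescribe the board's motion as $\ddot X=ga\cos\phi_2$, with $\dot\phi_2=\Omega$. We use a single metronome satisfying (A1) and (A2), in units with $J=\nu=1$. Let $N$ be even, and put $\sigma=N\omega(I^*)-\Omega$.

It helps to measure the angle from the apparent vertical. Put $\chi=\arctan(a\cos\phi_2)$ and $\eta=\theta+\chi$. Then

$$\ddot\eta+\sqrt{1+a^2\cos^2\phi_2}\,\sin\eta=\ddot\chi+\varepsilon F(\eta-\chi,\dot\eta-\dot\chi).$$

The Hamiltonian part is $H_0+ah+a^2\hat h+O(a^3)$, with

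$$h=\Omega^2\eta\cos\phi_2,\qquad \hat h=-\tfrac12\cos^2\phi_2\cos\eta .$$

Both symmetries of property 3 hold with $\kappa=a$. So Section III and Appendix A apply with $(p,q)=(N,1)$, with $a$ in place of $\mu$, and with $I_2$ deleted. In particular $\Lambda=N^2|\omega'|/\lambda$.

By (2), $h_{(n,\pm1)}=-i\Omega^2\operatorname{sech}(nx)/n$. Only $l=0,\pm1$ occur in (11). For $l=1$ we have $k=(n,-1)$ and $\tilde k=(\tilde n,-1)$, where $n=N+j$, $\tilde n=N-j$ and $j$ is odd. The bracket in (11) equals

$$n\tilde n\left[\frac{|\omega'|}{2j^2\omega^2}+\frac{|x'|(\tanh nx-\tanh\tilde nx)}{2j\omega}\right].$$

The factor $n\tilde n$ cancels against $h_kh_{\tilde k}$. Using (2) for $\hat h$ and then (4), we get $U=\text{const}-\frac14C_N\cos2\psi$, where

$$C_N=\frac{4N\omega^2}{\sinh2Nx}+\frac{4N^4\omega^4}{\sin^2A}\sum_{j\text{ odd}}\frac{\gamma/j^2+\omega^2\big[\tanh((N+j)x)-\tanh((N-j)x)\big]/j}{\cosh((N+j)x)\,\cosh((N-j)x)}. \tag{14}$$

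Every term is positive, because $\tanh$ is increasing. Proposition 1 now gives the following.

**Theorem 2.** *For every even $N$ and every amplitude $A\in(0,\pi)$, a symmetric metronome locks to an interval of injection frequencies of length*

$$W=\big(1+o(1)\big)\,\frac{N^2|\omega'|\,C_N}{\lambda}\,\frac{a^2}{\varepsilon}\qquad\text{as }\varepsilon\to0,\ a^2/\varepsilon\to0 .$$

*At each fixed relative position inside the interval, for small $\varepsilon$ and $a^2/\varepsilon$, there are exactly $2N$ stable phases. They are spaced by $\pi/N$.*

For small swings, $e^{-2x}\sim A^2/64$ and $\gamma\sim A^2/8$. The first term of (14) and the terms $j=\pm1,\pm3$ then give $C_2\sim19A^4/768$. With the dry friction (5), the relative range is

$$\frac W\Omega\approx\frac{19\pi}{6144}\,\frac{A^5a^2}{\varepsilon f_0}. \tag{15}$$

This shows why the effect is easy to miss. For the illustrative values $A=0.7$ and $a=\varepsilon f_0=0.01$, formula (15) gives about $2\times10^{-5}$. The detuning in [1] was about $10^{-2}$.

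### C. The effect of modifying the escapement

**Proposition 2.** *Let $r=2$, and drop the oddness condition in (A1). Then $W=(c+o(1))\mu^2/\varepsilon+O(\mu)$, with $c$ given by the formula of Theorem 1 and the $O(\mu)$ term uniform in $\varepsilon$. The same holds for Theorem 2, with $a$ in place of $\mu$.*

*Proof.* Property 3 still holds at $\varepsilon=0$. So (8) becomes $G=G_0+\kappa^2G_1+\varepsilon\kappa G_2$ with $G_2$ smooth, and (9) and (10) are unchanged. After division by $\varepsilon$, the new term is $O(\mu)$. The implicit function theorem therefore adds $O(\mu)$ to the right side of (12). ∎

By (5), shifting the escapement windows within the swing changes neither $A$ nor $\lambda$. The modification of [1] can therefore dominate when $\mu\ll\varepsilon$. When $\varepsilon\ll\mu\ll\sqrt\varepsilon$, modified and unmodified metronomes have the same locking range to leading order.

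### D. Finite friction

Suppose now that (A1)–(A3) hold with real analytic data, as they do for $\tanh$ or square-root smoothing. For small $\varepsilon$, each uncoupled metronome has a symmetric limit cycle near $I_i^*$.

Let $(0,\varepsilon_1)$ be any interval along which these cycles continue, at a continuous tuning $\sigma_0(\varepsilon)$, with three properties:

- they are hyperbolic and attracting;
- their frequencies satisfy $p\omega_1=q\omega_2$;
- $\partial_\sigma(p\omega_1-q\omega_2)\ne0$.

Locked states are now understood to lie near the product torus of the two cycles.

**Theorem 3.** *For every $\varepsilon\in(0,\varepsilon_1)$ outside a discrete set, the locking interval has length $(c(\varepsilon)+o(1))\mu^r$ as $\mu\to0$, with $c(\varepsilon)>0$. Fix any relative position inside the interval, with finitely many exceptions. Then, for small $\mu$, almost every initial state near the torus converges to a stable locked state. The same holds for sinusoidal injection at even $N$, with exactly $2N$ stable phases.*

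*Proof.* Near each cycle take Floquet coordinates $(\phi_i,\xi_i)$, analytic in $\varepsilon$. In them $\dot\phi_i=\omega_i+O(\xi_i^2)$ and $\dot\xi_i=-\zeta_i\xi_i+O(\xi_i^2)$ with $\zeta_i>0$, and the reflection is $\phi_i\mapsto\phi_i+\pi$.

The reduction (7) and properties 1–3 hold with $\xi$ in place of $I$. The Jacobian in $(\bar\xi,w,\sigma)$ is invertible by hypothesis. Locked states therefore correspond to solutions of

$$\sigma=\sigma_c(\varepsilon,\mu)+\mu^r\big(T(\psi,\varepsilon)+O(\mu)\big),$$

where $T$ is analytic in both arguments and the error is $O(\mu)$ in $C^1$. Hence $c(\varepsilon)=\max_\psi T-\min_\psi T$.

By Theorem 1, $c(\varepsilon)>0$ for small $\varepsilon$. So some Fourier coefficient of $T$ of nonzero index is an analytic function of $\varepsilon$ that is not identically zero. Its zeros are isolated, and away from them $c(\varepsilon)>0$.

The torus is normally attracting. For small $\mu$ it persists, and every nearby orbit is asymptotic to an orbit on it [17]. Fix a regular value of $T$ inside its range. The corresponding locked states lie on the torus. They are simple solutions of the reduced equations, so they are hyperbolic periodic orbits of its circle return map.

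That map has a rational rotation number. All its periodic orbits are therefore locked states, and every orbit converges to one of them. They are alternately stable and unstable, and the stable manifolds of the unstable ones have measure zero.

For sinusoidal injection we argue in the same way, using Theorem 2. There $T$ is the coefficient of $a^2$, so it is a trigonometric polynomial of degree at most two in $\psi$. It is also $\pi$-periodic. This gives four locked states, of which two are stable, and hence $2N$ stable phases. ∎

## V. Summary

Symmetry narrows the 2:1 locking range of a metronome but does not close it. Two unmodified metronomes lock at every rational ratio, at first or second order in the coupling according to parity. Under sinusoidal injection at twice its frequency, a symmetric metronome has four stable phases, enough to encode two bits against a reference.

These are theorems about the model (1). We have not estimated the smallness thresholds numerically, and we report no experiment. Formula (15) indicates how to test the four phases: use a large swing, low friction and a strongly driven board.

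## Appendix A. Stability of the Locked States

Along a locked state, the variational equation has the matrix $M(t)=M_0+O(\delta)$. Here $M_0$ is constant and nilpotent, and its only nonzero block is $\operatorname{diag}(\omega_i')$.

We seek a real fundamental matrix $(1+Z(t))e^{\mathcal At}$ with $Z$ periodic and of mean zero. This requires

$$\dot Z+(1+Z)\mathcal A=M(1+Z).$$

The operator $d/dt-\operatorname{ad}M_0$ is invertible on zero-mean functions. So there is a solution with $Z=O(\delta)$ and $\mathcal A=M_0+O(\delta)$.

Let $\Pi$ remove the mean. The operator $\mathcal L=d/dt-\Pi M$ is uniformly invertible on zero-mean functions, and

$$\mathcal A=\langle M(1+Z)\rangle,\qquad \mathcal LZ=\Pi M-Z\mathcal A .$$

Now differentiate (7) with respect to $(\bar\phi,\bar I)$. With $Y=\partial(u,v)/\partial(\bar\phi,\bar I)$, the Jacobian of $G$ satisfies

$$DG=\langle M(1+Y)\rangle,\qquad \mathcal LY=\Pi M .$$

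Subtracting gives $Y-Z=(\mathcal L^{-1}Z)\mathcal A$. Hence

$$DG=\big(1+\langle(M-M_0)\mathcal L^{-1}Z\rangle\big)\mathcal A,\qquad\text{so}\qquad \mathcal A=(1+O(\delta^2))\,DG .$$

Both matrices annihilate $(q,p,0,0)^T$, which accounts for the trivial Floquet exponent. Note that $\mu^r=o(\varepsilon)$ and $\delta^2=o(\varepsilon)$. By (8)–(10), the remaining exponents are the eigenvalues of the induced matrix in the coordinates $(\psi,\bar I_1,\bar I_2)$:

$$\begin{pmatrix}O(\mu^r)&p\omega_1'+o(1)&-q\omega_2'+o(1)\\ \mu^r(-pU''+o(1))&-\varepsilon\lambda_1+o(\varepsilon)&o(\varepsilon)\\ \mu^r(qU''+o(1))&o(\varepsilon)&-\varepsilon\lambda_2+o(\varepsilon)\end{pmatrix}.$$

Put $c_1=p^2\omega_1'U''$ and $c_2=q^2\omega_2'U''$. The characteristic polynomial $\zeta^3+e_2\zeta^2+e_1\zeta+e_0$ has

$$e_2=\varepsilon(\lambda_1+\lambda_2+o(1)),$$

$$e_1=\varepsilon^2(\lambda_1\lambda_2+o(1))+\mu^r(c_1+c_2+o(1)),$$

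$$e_0=\varepsilon\mu^r(c_1\lambda_2+c_2\lambda_1+o(1)).$$

If $U''>0$, then $e_0<0$ and there is a positive root. If $U''<0$, then $c_1,c_2>0$, all coefficients are positive, and

$$e_1e_2-e_0=\varepsilon^3\big(\lambda_1\lambda_2(\lambda_1+\lambda_2)+o(1)\big)+\varepsilon\mu^r\big(c_1\lambda_1+c_2\lambda_2+o(1)\big)>0 .$$

The Routh–Hurwitz criterion gives stability.

For sinusoidal injection, delete the last row and column. The polynomial becomes $\zeta^2+\varepsilon(\lambda+o(1))\zeta+a^2(c_1+o(1))$, and the conclusion is the same. ∎

## Appendix B. Small Swings at Ratio 2:1

Put $z_i=e^{-2x_i}\sim A_i^2/64$. As $A_1,A_2\to0$, equation (4) and the resonance condition give

$$\nu_2\sim2\nu_1,\qquad \omega_i'\sim-\frac1{8J_i},\qquad z_ix_i'\sim-\frac1{64J_i\nu_i},\qquad D\sim8b_1b_2\nu_1^2 .$$

In (13), each occurrence of $x_i'$ comes with at least one factor $z_i$. For an outer index it comes from the weight $\alpha_n$ or $\beta_m$, and for an inner index from the difference of hyperbolic tangents. It follows that $|U_l|\le Cl^{C}(z_1^2z_2)^l$ for $l\ge1$, with $C$ uniform at small swings.

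Only the terms in the table contribute to $U_1$ at leading order. They are given in units of $b_1^2b_2^2\nu_1^2z_1^2z_2$.

| Terms of (13) | Coefficient of $1/J_1$ | Coefficient of $1/J_2$ |
|---|---|---|
| $\hat h$ | $3072$ | $2304$ |
| $n\in\{1,3\}$, $m=1$ | $11232$ | $1152$ |
| $n\in\{-1,5\}$, $m=1$ | $-4000/3$ | $0$ |
| $n\in\{1,3\}$, $m\in\{-1,3\}$ | $0$ | $-10368/5$ |
| Total | $38912/3$ | $6912/5$ |

Substituting $z_i\sim A_i^2/64$ gives

$$U_1\sim b_1^2b_2^2\nu_1^2A_1^4A_2^2\left(\frac{19}{384J_1}+\frac{27}{5120J_2}\right).$$

As a check, the $1/J_1$ term equals $J_1\nu_1^2a^2C_2/(8\mu^2)$. This is the value given by Section IV-B for the board acceleration $a=4\mu b_1b_2A_2/J_1$ that the fast metronome produces.

The bound on $U_l$ shows that $U=\text{const}+2U_1(\cos2\psi+o(1))$ in $C^3$. Hence $\max U'-\min U'\sim8U_1$. Moreover, $-\Lambda U'$ crosses each interior level upward exactly twice. These two stable locked states give four phases, which proves Corollary 1. ∎
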